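\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\dist}{dist}

\title[Density of products of biharmonic functions]{A short proof by point sources of the density theorems for biharmonic functions on symmetric tensor fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

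\begin{document}

\begin{abstract}
Agrawal, Bhattacharyya and Kumar showed that products of three or more biharmonic functions, with Dirichlet data confined to an arbitrary open part of the boundary, determine symmetric tensor fields of order at most three. We give a short real-variable proof in all dimensions $n\geq 2$, including the scalar density theorem that the original proof quotes. We move the pole of a fundamental solution into the domain and differentiate with respect to it. No exponential solutions, Kelvin transform, Runge approximation or tensor decompositions are needed. We also derive the application to a partial data inverse problem for nonlinear perturbations of the biharmonic operator. The density proof extends to polyharmonic functions and tensor fields of higher order.
\end{abstract}

\maketitle

\section{Introduction and the main results}

Throughout, $\Omega\subset\R^n$, $n\geq2$, is a bounded connected open set with smooth boundary and outer unit normal $\nu$. The inaccessible part of the boundary is a closed set $\Gamma\subsetneq\p\Omega$. Functions may be complex valued. Put
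\[
\Ec_\Gamma:=\{u\in C^\infty(\Ob):\ \Delta^2u=0\text{ in }\Omega,\ \ u=\p_\nu u=0\text{ on }\Gamma\}.
\]
This article gives a simpler proof of the density theorems for $\Ec_\Gamma$ due to Agrawal, Bhattacharyya and Kumar \cite{ABK}. A model case says that a symmetric $3$-tensor field must be zero if it is orthogonal to $v_0(v_1\nabla^3v_2+v_2\nabla^3v_1)$ for all $v_0,v_1,v_2\in\Ec_\Gamma$.

For the general statements, let $A^{(l)}$, $0\leq l\leq3$, be symmetric $l$-tensor fields that are continuous on $\Ob$. (They are smooth in \cite{ABK}.) With $D_j=-\mathrm{i}\p_j$, set
\begin{gather*}
\Ac^\sharp=\Ac^\sharp(x,D):=\sum_{l=0}^3\ \sum_{i_1,\dots,i_l=1}^nA^{(l)}_{i_1\dots i_l}(x)\,D_{i_1}\cdots D_{i_l},\\
\Ac_m(v_0,\dots,v_m):=v_0\sum_{k=1}^m(\Ac^\sharp v_k)\prod_{\substack{1\leq j\leq m\\ j\neq k}}v_j .
\end{gather*}
Here the term of order zero occurs $m$ times in $\Ac_m$. Counting it once would only rescale $A^{(0)}$.

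\begin{theorem}\label{MR1}
Let $m\geq2$. If
\[
\int_\Omega\Ac_m(v_0,\dots,v_m)\,dx=0\qquad\text{whenever }v_0,\dots,v_m\in\Ec_\Gamma,
\]
then $A^{(l)}=0$ in $\Omega$ for $0\leq l\leq 3$.
\end{theorem}

Statements of this kind go back to the linearized Calder\'on problem with local data. Dos Santos Ferreira, Kenig, Sj\"ostrand and Uhlmann \cite{DKSU} proved that products of two harmonic functions vanishing on $\Gamma$ span a dense subspace of $L^1(\Omega)$. Their local step uses a Kelvin transform, harmonic exponentials and the Segal--Bargmann transform, and Runge approximation then makes the result global. Agrawal, Jaiswal and Sahoo \cite{AJS} carried this method over to biharmonic functions. For second order equations with variable coefficients, density has recently been established in \cite{BLU,CFKU,FK}. Feizmohammadi and Krupchyk \cite[Section 2.3]{FK} also shortened the local step of \cite{DKSU} for $n\geq3$, by replacing the Segal--Bargmann transform with the Phragm\'en--Lindel\"of principle at a fixed Fourier frequency.

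In the second theorem of \cite{ABK}, all derivatives fall on one factor.

\begin{theorem}\label{MR2}
Let $m\geq2$. If
\[
\int_\Omega(\Ac^\sharp v_0)\,v_1\cdots v_m\,dx=0\qquad\text{whenever }v_0,\dots,v_m\in\Ec_\Gamma,
\]
then $A^{(l)}=0$ in $\Omega$ for $0\leq l\leq 3$.
\end{theorem}

The restrictions on the order and on $m$ are both necessary. For $0\neq\varphi\in C_c^\infty(\Omega)$, the fourth order operator $\varphi\Delta^2$ annihilates $\Ec_\Gamma$, and the third order operator $[\Delta^2,\varphi]$ satisfies the identity with $m=1$. See \cite{SS} for more on the latter case.

\subsection{An application to inverse problems}
Now let the symmetric tensor fields depend on a parameter $z\in\C$. Assume, for $0\leq l\leq3$, that
\begin{equation}\label{assumption}
z\mapsto A^{(l)}_{i_1\dots i_l}(\cdot,z)\in C^\infty(\Ob)\ \text{ is entire},\qquad A^{(l)}(\cdot,0)=0,
\end{equation}
and put
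\[
\Lc_Au:=\Delta^2u+\sum_{l=0}^3\ \sum_{i_1,\dots,i_l=1}^nA^{(l)}_{i_1\dots i_l}(x,u)\,D_{i_1}\cdots D_{i_l}u .
\]
Fix $0<\alpha<1$. For small $(g_0,g_1)\in C^{4,\alpha}(\p\Omega)\times C^{3,\alpha}(\p\Omega)$, the problem
\begin{equation}\label{dirichlet}
\Lc_Au=0\ \text{ in }\Omega,\qquad(u,\p_\nu u)=(g_0,g_1)\ \text{ on }\p\Omega
\end{equation}
has exactly one small solution $u\in C^{4,\alpha}(\Ob)$; see Subsection~\ref{sec:wp}. For data vanishing on $\Gamma$, the partial Dirichlet-to-Neumann map is
\[
\Nc_A^\Gamma(g_0,g_1):=(\p_\nu^2u,\p_\nu^3u)|_{\p\Omega\setminus\Gamma}.
\]
The following uniqueness theorem is also from \cite{ABK}.

\begin{theorem}\label{IP}
Let $A$ and $\wt A$ satisfy \eqref{assumption}. If $\Nc_A^\Gamma$ and $\Nc_{\wt A}^\Gamma$ agree on all sufficiently small data that vanish on $\Gamma$, then $A^{(l)}=\wt A^{(l)}$ on $\Ob\times\C$ for $0\leq l\leq3$.
\end{theorem}

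The passage from density to uniqueness is the higher order linearization method of \cite{KLU,FO,LLLS}. It was applied to $\Lc_A$ with full data in \cite{BKSU}.

\subsection*{Novelty of the article}
The contribution is the proof. As in \cite{ABK}, Theorem~\ref{MR2} is split into two assertions.
\begin{enumerate}
\item[(a)] A function $f$ orthogonal to all products of two elements of $\Ec_\Gamma$ is zero.
\item[(b)] An operator of order at most three that annihilates $\Ec_\Gamma$ is zero.
\end{enumerate}
In \cite{ABK}, assertion (a) is quoted from \cite{AJS}. The coefficients are then found near the boundary by a Kelvin transform, exponential solutions and a case analysis of trace-free tensors. A second Runge argument carries the result into the interior.

We prove both assertions with one family of point sources. Take a fundamental solution with pole $y$ outside $\Ob$, and subtract a biharmonic function that cancels its data on $\Gamma$. This correction stays analytic in $y$ when $y$ enters $\Omega$ through the accessible boundary. For (a), we bring $y$ to a small distance $d$ from the support of $f$ and differentiate repeatedly in $y$. The squares of the derivatives of a given order of the Newtonian kernel add up to a multiple of a power of $|x-y|$. This yields
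\[
\int f(x)\,|x-y|^{-2k}\,dx=O\big((L/d)^k\big),\qquad k\to\infty,
\]
with $L$ independent of $d$. For small $d$ this beats the trivial bound $O(d^{-2k})$ by an exponential factor, which is impossible by an elementary lemma on moments. For (b), we let $y$ reach the point in question and read the coefficients off the singularity.

There is thus no separate local theorem to be propagated, and no boundary value problem is solved on any domain other than $\Omega$. The closest argument that we know is the one for harmonic functions in \cite{FK}. Both turn the exponential smallness of a boundary correction into a statement about supports, by a theorem in one variable. Ours does without the Kelvin transform, complex frequencies, Fourier transform, function theory and Runge approximation used there, and it includes $n=2$. Its inputs are the solvability of the Dirichlet problem, basic properties of harmonic and biharmonic functions, and the Weierstrass approximation theorem. It also gives the density theorems for tensors of higher order that were left open in \cite{ABK}; see Remark~\ref{rem:poly}.

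Several ingredients have earlier sources. Singular solutions were used in inverse problems by Isakov \cite{Is88} and, with poles of high order, by Alessandrini \cite{Al}. The cutoff on the boundary and the continuation in the two poles both occur in \cite{DKSU}, where the local-to-global technique is attributed to Alessandrini, Isozaki and Uhlmann. For full data, it is classical that squaring the Newtonian kernel leads to the uniqueness theorem for Riesz potentials; see \cite{Ri,IsBook}. Lemma~\ref{lem:moments} combines a device of Phragm\'en (see \cite[Section VI.5]{Yo}) with one from Helgason's proof of the support theorem \cite[Chapter I]{He}. Lemma~\ref{lem:point} is a dual form of the familiar principle that global solutions realize all jets allowed by the equation.

\subsection*{Outline of the article}
Section~\ref{sec:prelim} recalls the classical facts, constructs the point sources and proves the lemma on moments. Theorems~\ref{MR1} and~\ref{MR2} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{IP} in Section~\ref{sec:ip}.

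\section{Preliminaries}\label{sec:prelim}

\subsection{Well-posedness}\label{sec:wp}
By Schauder theory \cite[Theorem 2.19]{GGS}, for each integer $k\geq4$ the map
\begin{equation}\label{schauder}
\begin{aligned}
C^{k,\alpha}(\Ob)&\longrightarrow C^{k-4,\alpha}(\Ob)\times C^{k,\alpha}(\p\Omega)\times C^{k-1,\alpha}(\p\Omega),\\
u&\longmapsto(\Delta^2u,\ u|_{\p\Omega},\ \p_\nu u|_{\p\Omega})
\end{aligned}
\end{equation}
is an isomorphism.

The rest of this subsection is standard (compare \cite{BKSU}) and is needed only for Theorem~\ref{IP}. Taylor expansion in $z$ gives
\[
\Lc_Au=\Delta^2u+\Qc(u),\qquad\Qc(u)=\sum_{k\geq1}u^kP_ku,
\]
where $P_k$ is the operator of the form $\Ac^\sharp$ with coefficients $\p_z^kA^{(l)}(\cdot,0)/k!$. By Cauchy's estimates and the algebra property of $C^{0,\alpha}(\Ob)$,
\begin{equation}\label{series}
\|u^kP_ku\|_{C^{0,\alpha}}\leq\big(C\|u\|_{C^{4,\alpha}}\big)^{k+1}
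\end{equation}
with $C$ independent of $k$. So $\Qc:C^{4,\alpha}(\Ob)\to C^{0,\alpha}(\Ob)$ is holomorphic near $0$, with $\Qc(0)=0$ and $\Qc'(0)=0$. The derivative at $0$ of $u\mapsto(\Lc_Au,u|_{\p\Omega},\p_\nu u|_{\p\Omega})$ is therefore \eqref{schauder}. By the inverse function theorem, \eqref{dirichlet} has a unique small solution for small data, and it depends holomorphically on the data.

\subsection{Harmonic functions and fundamental solutions}
Harmonic and biharmonic functions are real analytic. We write $\nabla^ku$ for the array of all $n^k$ derivatives $\p_{i_1}\cdots\p_{i_k}u$, with the Euclidean norm. If $u$ is harmonic and $|u|\leq M$ in the ball $B(y,\rho)$, each entry of $\nabla^ku(y)$ is bounded by $M(nk/\rho)^k$ \cite[Theorem 2.10]{GT}. Hence
\begin{equation}\label{cauchy}
|\nabla^ku(y)|\leq M\,(n^{3/2}k/\rho)^k,\qquad k\geq1.
\end{equation}

Let $E$ be the usual radial solution of $\Delta^2E=\delta$. It is a real multiple of $|x|^{4-n}$ if $n\neq2,4$, and of $|x|^{4-n}\log|x|$ if $n=2,4$. Its distributional derivatives of order at most three are locally integrable. The function $\Phi:=\Delta E$ is a radial fundamental solution of $\Delta$, so $\nabla\Phi=c_1x/|x|^n$ with $c_1>0$.

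\begin{lemma}\label{lem:radial}
For $k\geq1$ and $x\neq0$ we have $|\nabla^k\Phi(x)|=c_k|x|^{2-n-k}$, with constants $c_k\geq c_1\big(k/(2e)\big)^k$.
\end{lemma}

\begin{proof}
The formula holds for $k=1$. Suppose that it holds for $k$. The entries of $\nabla^k\Phi$ are real and harmonic away from $0$, so
\[
|\nabla^{k+1}\Phi|^2=\tfrac12\Delta|\nabla^k\Phi|^2=c_k^2\,(k+n-2)(2k+n-2)\,|x|^{2(1-n-k)}.
\]
This is the formula for $k+1$, and $c_{k+1}\geq kc_k$ because $n\geq2$. Thus $c_k\geq c_1(k-1)!$. Finally, $k^k\leq e^kk!\leq(2e)^k(k-1)!$.
\end{proof}

\subsection{Point sources vanishing on $\Gamma$}
Fix an open ball $B$, centered on $\p\Omega$, whose closure misses $\Gamma$. The poles will range over
\[
X:=\Omega\cup B .
\]
This set is open and connected, and $X\setminus\Ob$ is nonempty.

\begin{lemma}\label{lem:sources}
There is a real function $R\in C^\infty(\Ob\times X)$ with $\Delta_y^2R(x,y)=0$ such that
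\[
G(x,y):=E(x-y)-R(x,y)
\]
satisfies $\p_y^\beta G(\cdot,y)\in\Ec_\Gamma$ for every $y\in X\setminus\Ob$ and every multi-index $\beta$.
\end{lemma}

\begin{proof}
Choose a real $\chi\in C^\infty(\p\Omega)$ equal to $1$ on $\Gamma$ and to $0$ on $B\cap\p\Omega$. For $y\in X$, let $R(\cdot,y)$ be the biharmonic function in $\Omega$ with Dirichlet data
\[
\big(\chi(x)E(x-y),\ \chi(x)\,\p_{\nu(x)}E(x-y)\big),\qquad x\in\p\Omega,
\]
understood as zero for $x\in B$. These data are smooth on $\p\Omega\times X$, since $x=y$ can occur only in $B$. They are annihilated by $\Delta_y^2$. The inverse of \eqref{schauder} is linear and bounded for every $k$, so it commutes with differentiation in $y$. Hence $R$ is smooth and $\Delta_y^2R=0$.

For $y\in X\setminus\Ob$, the function $\p_y^\beta G(\cdot,y)$ is smooth on $\Ob$ and biharmonic. Its Dirichlet data carry the factor $1-\chi$, so they vanish on $\Gamma$.
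\end{proof}

\subsection{A lemma on moments}

\begin{lemma}\label{lem:moments}
Let $f\in L^1(\R^n)$ have compact support $K$, let $V\subset\R^n\setminus K$ be open, and let $T>0$. Suppose that for each $y\in V$ there is a constant $C_y$ with
\[
\Big|\int f(x)\,|x-y|^{-2k}\,dx\Big|\leq C_y\,T^{-2k},\qquad k=1,2,\dots
\]
Then $f=0$ almost everywhere in $B(y,T)$, for every $y\in V$.
\end{lemma}

\begin{proof}
Let $y\in V$ and $0<t<T$. Expanding the exponential in its power series, which converges uniformly on $K$, we get
\[
\bigg|\int f(x)\Big[1-\exp\Big(-\frac{t^{2k}}{|x-y|^{2k}}\Big)\Big]dx\bigg|
\leq C_y\sum_{j\geq1}\frac{(t/T)^{2kj}}{j!}\leq e\,C_y\,(t/T)^{2k}.
\]
The bracket lies in $[0,1]$ and tends almost everywhere to the indicator function of $B(y,t)$ as $k\to\infty$. Hence $\int_{B(y,t)}f\,dx=0$.

Let $\Psi$ be the space of all $\psi\in C^\infty(\R)$ that vanish on $[T^2,\infty)$. Multiplying the last identity by $-2t\psi'(t^2)$ and integrating over $0<t<T$ gives
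\begin{equation}\label{radial}
\int f(x)\,\psi(|x-y|^2)\,dx=0,\qquad y\in V,\ \psi\in\Psi.
\end{equation}
Differentiation in $y_j$ gives $\int f(x)(x_j-y_j)\psi'(|x-y|^2)\,dx=0$. Every element of $\Psi$ is the derivative of another one, so \eqref{radial} also holds with $x_jf$ in place of $f$. By induction it holds for $qf$, where $q$ is any polynomial. The Weierstrass theorem now shows that $f\,\psi(|\cdot-y|^2)=0$ almost everywhere. Choose $\psi$ positive on $(-\infty,T^2)$ to finish the proof.
\end{proof}

\section{Proofs of the density theorems}\label{sec:proofs}

\subsection{Reduction of Theorem~\ref{MR1} to Theorem~\ref{MR2}}
This step is the symmetry argument of \cite{ABK}. Given $v_0,\dots,v_m\in\Ec_\Gamma$, put
\[
I_k=\int_\Omega(\Ac^\sharp v_k)\prod_{\substack{0\leq j\leq m\\ j\neq k}}v_j\,dx,\qquad S=I_0+\dots+I_m.
\]
The hypothesis of Theorem~\ref{MR1}, with $v_0$ and $v_k$ interchanged, says that $S-I_k=0$. Summing over $k=0,\dots,m$ gives $mS=0$. Thus $I_0=S=0$, which is the hypothesis of Theorem~\ref{MR2}.

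\subsection{Products of two biharmonic functions}
For $f\in C^\infty(\Ob)$, the next statement is contained in the main theorem of \cite{AJS}.

\begin{proposition}\label{prop:scalar}
If $f\in L^1(\Omega)$ and $\int_\Omega fuv\,dx=0$ for all $u,v\in\Ec_\Gamma$, then $f=0$.
\end{proposition}

\begin{proof}
Suppose that $f\neq0$. Extend $f$ by zero, let $K\subset\Ob$ be its essential support, and put $d(y)=\dist(y,K)$. Let $U$ be a component of $X\setminus K$ that meets $X\setminus\Ob$. Since $K$ meets $X$ and $X$ is connected, $U$ has a boundary point $p\in X$. As $U$ is a component of the open set $X\setminus K$, this point belongs to $K$.

\smallskip
\textbf{Step 1: Moving the poles.}
Set
\[
N(x,y):=\Delta_yG(x,y)=\Phi(x-y)-H(x,y),\qquad H:=\Delta_yR .
\]
By Lemma~\ref{lem:sources}, $H$ is smooth on $\Ob\times X$ and harmonic in $y$. Hence
\[
(y,z)\longmapsto\int_Kf(x)\,N(x,y)\,N(x,z)\,dx
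\]
is harmonic on the connected set $U\times U$. It vanishes when $y,z\notin\Ob$, because then $N(\cdot,y)$ and $N(\cdot,z)$ belong to $\Ec_\Gamma$. So it vanishes identically. Applying $(\nabla_y\cdot\nabla_z)^k$ and putting $z=y$, we obtain, since $N$ is real,
\begin{equation}\label{squares}
\int_Kf(x)\,\big|\nabla_y^k\Phi(x-y)-\nabla_y^kH(x,y)\big|^2\,dx=0,\qquad y\in U,\ k\geq1.
\end{equation}

\smallskip
\textbf{Step 2: Estimating the moments.}
Choose $\rho>0$ with $\overline{B(p,2\rho)}\subset X$. Then $H$ is bounded on $\Ob\times B(p,2\rho)$. By \eqref{cauchy} and the lower bound in Lemma~\ref{lem:radial}, there is a constant $L>0$ such that
\[
|\nabla_y^kH(x,y)|\leq c_kL^k,\qquad x\in\Ob,\ y\in B(p,\rho),\ k\geq1.
\]
Expand the square in \eqref{squares}, use Lemma~\ref{lem:radial}, and divide by $c_k^2$. For all $y\in U\cap B(p,\rho)$ and $k\geq1$ this gives
\begin{equation}\label{gain}
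\Big|\int_Kf(x)\,|x-y|^{-2(k+n-2)}\,dx\Big|
\leq\|f\|_{L^1}\Big(2\,d(y)^{2-n}\big(L/d(y)\big)^k+L^{2k}\Big).
\end{equation}

Since $p\in K\cap\p U$, we can pick $y_0\in U\cap B(p,\rho)$ with $0<d(y_0)<1/(4L)$. Put $T=2d(y_0)$. The inequalities
\[
L^2<L/d(y)<T^{-2}
\]
hold at $y_0$, and hence on an open neighborhood $V\subset U\cap B(p,\rho)$ of $y_0$. For each $y\in V$, the right side of \eqref{gain} is therefore $O(T^{-2k})$. The shift of the index by $n-2$ and the finitely many omitted moments affect only the constant, so Lemma~\ref{lem:moments} applies. It shows that $f=0$ almost everywhere in $B(y_0,2d(y_0))$. This contradicts the definition of $d(y_0)$.
\end{proof}

\subsection{The coefficients vanish at every point}

\begin{lemma}\label{lem:point}
Let $p\in\Omega$, and let $P$ be a differential operator of order at most three with constant coefficients. If $(Pv)(p)=0$ for all $v\in\Ec_\Gamma$, then $P=0$.
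\end{lemma}

\begin{proof}
The function $y\mapsto(P_xG)(p,y)$ is biharmonic on $X\setminus\{p\}$, which is connected since $n\geq2$. It vanishes on $X\setminus\Ob$ by Lemma~\ref{lem:sources}, and hence everywhere. That is,
\[
(PE)(p-y)=(P_xR)(p,y),\qquad y\in X\setminus\{p\}.
\]
Because $P$ has order at most three, the distribution $PE$ is a locally integrable function. The identity therefore holds in the sense of distributions on all of $X$. Applying $\Delta_y^2$ gives $(P\delta)(p-\cdot)=0$, so $P=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MR2}]
Let $0\neq v\in\Ec_\Gamma$. In the hypothesis, leave $v_1$ and $v_2$ free and set all the other functions equal to $v$. Proposition~\ref{prop:scalar} gives $v^{m-2}\Ac^\sharp v=0$. The analytic function $v$ is nonzero on a dense subset of $\Omega$, so $\Ac^\sharp v=0$ in $\Omega$ by continuity.

For each $p\in\Omega$, Lemma~\ref{lem:point} now applies to $P=\Ac^\sharp(p,D)$ and shows that this operator is zero. Since the tensors are symmetric, $A^{(l)}(p)=0$ for $0\leq l\leq3$.
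\end{proof}

\begin{remark}\label{rem:poly}
Let $s\geq1$ be an integer, and replace $\Ec_\Gamma$ by the space of all $u\in C^\infty(\Ob)$ with $\Delta^su=0$ in $\Omega$ and $\p_\nu^ju=0$ on $\Gamma$ for $0\leq j<s$. Then Proposition~\ref{prop:scalar} remains true, and Theorems~\ref{MR1} and~\ref{MR2} hold for symmetric tensor fields of order at most $2s-1$.

Indeed, \cite[Theorem 2.19]{GGS} also covers the Dirichlet problem for $\Delta^s$. Take for $E$ the usual radial fundamental solution of $\Delta^s$, whose derivatives of order at most $2s-1$ are locally integrable. In Lemma~\ref{lem:sources}, multiply all $s$ Dirichlet data by $\chi$, so that $\Delta_y^sR=0$. Put $\Phi=\Delta^{s-1}E$, $N=\Delta_y^{s-1}G$ and $H=\Delta_y^{s-1}R$, and apply $\Delta_y^s$ in the last line of the proof of Lemma~\ref{lem:point}. Nothing else changes. For $s=1$, Proposition~\ref{prop:scalar} recovers the theorem of \cite{DKSU}.
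\end{remark}

\section{Application to inverse problems}\label{sec:ip}

It suffices to linearize at the first order at which the two equations differ.

\begin{proof}[Proof of Theorem~\ref{IP}]
Let $P_k,\Qc$ and $\wt P_k,\wt\Qc$ be associated with $A$ and $\wt A$ as in Subsection~\ref{sec:wp}. The coefficients are symmetric and entire in $z$, so it is enough to show that $P_k=\wt P_k$ for all $k\geq1$. Suppose not, and let $k$ be the least index with $W:=P_k-\wt P_k\neq0$.

Fix $v\in\Ec_\Gamma$. For small $\ve>0$, let $u$ and $\wt u$ be the small solutions of $\Lc_Au=0$ and $\Lc_{\wt A}\wt u=0$ with the same Dirichlet data as $\ve v$. Both equal $\ve v+O(\ve^2)$ in $C^{4,\alpha}(\Ob)$. Their difference $w=\wt u-u$ has zero Dirichlet data. By \eqref{series}, the choice of $k$ and $\wt\Qc'(0)=0$, we have in $C^{0,\alpha}(\Ob)$
\begin{align*}
\Delta^2w&=\big(\Qc(u)-\wt\Qc(u)\big)+\big(\wt\Qc(u)-\wt\Qc(\wt u)\big)\\
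&=\ve^{k+1}v^kWv+O(\ve^{k+2})+O\big(\ve\|w\|_{C^{4,\alpha}}\big).
\end{align*}
The isomorphism \eqref{schauder} gives $\|w\|_{C^{4,\alpha}}\leq C\|\Delta^2w\|_{C^{0,\alpha}}$. Absorbing the last term, we find $\|w\|_{C^{4,\alpha}}=O(\ve^{k+1})$, and consequently
\begin{equation}\label{expansion}
\Delta^2w=\ve^{k+1}v^kWv+O(\ve^{k+2}).
\end{equation}

The two Dirichlet-to-Neumann maps agree, so $\p_\nu^jw=0$ for $0\leq j\leq3$ on the relatively open set $\p\Omega\setminus\Gamma$. All derivatives of $w$ of order at most three therefore vanish there. For $v_0\in\Ec_\Gamma$, Green's formula gives
\[
\int_\Omega v_0\,\Delta^2w\,dx=\int_{\p\Omega}\big(v_0\,\p_\nu\Delta w-\p_\nu v_0\,\Delta w\big)\,dS=0.
\]
Insert \eqref{expansion}, divide by $\ve^{k+1}$ and let $\ve\to0$. We obtain
\[
\int_\Omega v_0\,v^k\,Wv\,dx=0\qquad\text{for all }v_0,v\in\Ec_\Gamma.
\]
Now put $m=k+1\geq2$ and $v=t_1v_1+\dots+t_mv_m$, with $v_j\in\Ec_\Gamma$. The coefficient of $t_1\cdots t_m$ gives
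\[
k!\int_\Omega v_0\sum_{i=1}^m(Wv_i)\prod_{\substack{1\leq j\leq m\\ j\neq i}}v_j\,dx=0.
\]
Theorem~\ref{MR1} implies that $W=0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABK} D.~Agrawal, S.~Bhattacharyya and P.~Kumar, \emph{Density results of biharmonic functions on symmetric tensor fields and their applications to inverse problems}, arXiv:2501.10961.

\bibitem{AJS} D.~Agrawal, R.~S.~Jaiswal and S.~K.~Sahoo, \emph{Linearized partial data Calder\'on problem for biharmonic operators}, arXiv:2308.15296.

\bibitem{Al} G.~Alessandrini, \emph{Singular solutions of elliptic equations and the determination of conductivity by boundary measurements}, J. Differential Equations \textbf{84} (1990), 252--272.

\bibitem{BKSU} S.~Bhattacharyya, K.~Krupchyk, S.~K.~Sahoo and G.~Uhlmann, \emph{Inverse problems for third-order nonlinear perturbations of biharmonic operators}, preprint, 2023.

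\bibitem{BLU} L.~Busch, T.~Liimatainen and G.~Uhlmann, \emph{Density of products of solutions and the linearized Calder\'on problem in an analytic background}, arXiv:2610.19288.

\bibitem{CFKU} C.~I.~C\^arstea, A.~Feizmohammadi, K.~Krupchyk and G.~Uhlmann, \emph{The anisotropic Calder\'on problem and its linearizations from local boundary measurements}, arXiv:2612.32591.

\bibitem{DKSU} D.~Dos Santos Ferreira, C.~E.~Kenig, J.~Sj\"ostrand and G.~Uhlmann, \emph{On the linearized local Calder\'on problem}, Math. Res. Lett. \textbf{16} (2009), 955--970.

\bibitem{FK} A.~Feizmohammadi and K.~Krupchyk, \emph{Complex geometric optics and the local Calder\'on problem}, arXiv:2612.48908.

\bibitem{FO} A.~Feizmohammadi and L.~Oksanen, \emph{An inverse problem for a semi-linear elliptic equation in Riemannian geometries}, J. Differential Equations \textbf{269} (2020), 4683--4719.

\bibitem{GGS} F.~Gazzola, H.-C.~Grunau and G.~Sweers, \emph{Polyharmonic Boundary Value Problems}, Lecture Notes in Mathematics 1991, Springer, 2010.

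\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Classics in Mathematics, Springer, 2001.

\bibitem{He} S.~Helgason, \emph{The Radon Transform}, 2nd ed., Birkh\"auser, 1999.

\bibitem{Is88} V.~Isakov, \emph{On uniqueness of recovery of a discontinuous conductivity coefficient}, Comm. Pure Appl. Math. \textbf{41} (1988), 865--877.

\bibitem{IsBook} V.~Isakov, \emph{Inverse Problems for Partial Differential Equations}, 2nd ed., Springer, 2006.

\bibitem{KLU} Y.~Kurylev, M.~Lassas and G.~Uhlmann, \emph{Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations}, Invent. Math. \textbf{212} (2018), 781--857.

\bibitem{LLLS} M.~Lassas, T.~Liimatainen, Y.-H.~Lin and M.~Salo, \emph{Inverse problems for elliptic equations with power type nonlinearities}, J. Math. Pures Appl. \textbf{145} (2021), 44--82.

\bibitem{Ri} M.~Riesz, \emph{Int\'egrales de Riemann--Liouville et potentiels}, Acta Sci. Math. (Szeged) \textbf{9} (1938), 1--42.

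\bibitem{SS} S.~K.~Sahoo and M.~Salo, \emph{The linearized Calder\'on problem for polyharmonic operators}, arXiv:2207.05803.

\bibitem{Yo} K.~Yosida, \emph{Functional Analysis}, 6th ed., Springer, 1980.

\end{thebibliography}

\end{document}
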